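# Iterating UP without side conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah's condition UP, defined by trees of models tagged with $\aleph_2$-complete ideals, holds for semiproper forcing and for Namba forcing. Its known preservation theorems ([Sh:f, Ch. XV], [Sh:311]) tie the completeness of the ideals at each stage to the size or chain condition of the iteration so far. We prove that UP is preserved by revised countable support iterations with no such hypothesis, so no collapses need be interleaved. The same holds for a weaker condition $\mathrm{UP}^2$. The weakest condition in Shelah's hierarchy, $\mathrm{UP}^0$, turns out to be preservation of stationary sets, and in $L$ no interleaved forcing makes it iterable.

## Annotated Content

**§1 Preliminaries**

[We define revised countable support (RCS) iteration from scratch. In the terms of [Sh:311] this is the case where every extension is pure and very pure extension is equality.]

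**§2 Trees of Models**

[Tagging by ideals is replaced by one demand: each given ordinal belongs to a small set lying in a later model.]

**§3 Ideals and UP**

[This demand captures $\mathrm{UP}^1$. The main point, Lemma 3.4, is that a forcing satisfying $\mathrm{UP}^1$ preserves the demand, regardless of its chain condition.]

**§4 An Iteration Theorem for $\mathrm{UP}^1$ and $\mathrm{UP}^2$**

[If each iterand satisfies $\mathrm{UP}^1$ for some family of $\aleph_2$-complete ideals of its own model, so does the limit (Theorem 4.1). The theorem of [Sh:311, §5] needs, in addition, that the ideals at stage $i$ be $\kappa_i$-complete while $P_i$ satisfies a form of the $\kappa_i$-c.c. The earlier theorems of [Sh:f, Ch. XI, XV] and [GiSh] also have side conditions; see the exposition [Sc].]

**§5 Non-preservation of $\mathrm{UP}^0$**

[We identify $\mathrm{UP}^0$ and show that the theorem does not extend to it, even with collapses.]

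**§6 Examples**

[Semiproper and Namba forcings can be iterated in any order, in ZFC. We show in what sense $\mathrm{UP}^2$ is the weakest possible condition, and compare with subproper forcing.]

## §1 Preliminaries

**1.1 Notation.** 1) $p\le q$ means that $q$ is stronger, and $\emptyset$ is the weakest condition. "There is a generic $G\ni p$ such that" abbreviates "some $q\ge p$ forces that".

2) Throughout, $\omega_1=\omega_1^V$, the set $W\subseteq\omega_1$ is stationary, and $\kappa\ge\aleph_2$ is regular in $V$. The main case is $W=\omega_1$, $\kappa=\aleph_2$. In generic extensions we keep the ordinal $\kappa$. Ideals are proper, and *$\kappa$-complete* means closed under unions of sequences of length $<\kappa$. So in the main case every $\aleph_2$-complete ideal of every extension is $\kappa$-complete.

3) $\lambda\ge\kappa$ is a cardinal and $\chi>\lambda$ is regular. A *model* is a countable $N\prec(H(\chi),\in)$ with $\kappa,\lambda,W\in N$. If $P\in N$ and $G\subseteq P$ is generic, then $N[G]$, the set of values of the names in $N$, is the least model of $V[G]$ including $N\cup\{G\}$.

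4) A *list* for $P$ is a sequence $\langle\tau_\zeta:\zeta<\lambda\rangle$ of $P$-names of ordinals $<\lambda$ which includes every such name up to forced equality. We call $\lambda$ *adequate* for $P$ if a list exists. This holds if $\lambda=\lambda^{|P|}$.

**1.2 Definition.** $\bar Q=\langle P_j,\dot Q_i:j\le\alpha,\ i<\alpha\rangle$ is an *RCS iteration* when:

(a) $\dot Q_i$ is a $P_i$-name of a separative forcing notion, that is, $s\le t$ whenever $t$ forces that $s$ is in the generic. This is no restriction.

(b) $P_j$ consists of the functions $p$ on $j$ such that each $p(i)$ is a $P_i$-name of a member of $\dot Q_i$, and $p$ has a *labelling*. This is a sequence $\langle\dot e_i:i<j\rangle$, where $\dot e_i$ is a $P_i$-name of a member of $\omega\cup\{\infty\}$, such that $P_i$ forces:

- if $\dot e_i=\infty$ then $p(i)=\emptyset$;
- if $\dot e_i<\infty$ then $\dot e_i\ne\dot e_{i'}$ for all $i'<i$.

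(c) $p\le q$ iff $q{\restriction}i\Vdash p(i)\le q(i)$ for all $i<j$.

As usual, names are taken from a set of representatives. The place where a given label occurs is a simple named ordinal in the sense of [Sh:311, §1]. We write $G_j$ for the generic on $P_j$ and $G(i)$ for the generic on $Q_i$.

**1.3 Fact.** Let $j\le\beta\le\alpha$.

1) Padding conditions with $\emptyset$ makes $P_j$ a complete suborder of $P_\beta$, and $P_{j+1}$ is equivalent to $P_j*\dot Q_j$. So $V[G_\beta]$ is an extension of $V[G_j]$ by $P_\beta/G_j=\{p\in P_\beta:p{\restriction}j\in G_j\}$.

2) $p\in G_\beta$ iff $p(i)[G_i]\in G(i)$ for every $i<\beta$.

3) A list for $P_\beta$ is also, in $V[G_j]$, a list for $P_\beta/G_j$. So if $\lambda$ is adequate for $P_\alpha$, it is adequate for all these quotients.

*Proof.* 1) If $r\in P_j$ and $p{\restriction}j\le r$, then $r\cup p{\restriction}[j,\beta)$ is a condition above $p$: merge the two labellings using even and odd numbers. One new coordinate can be added in the same way.

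2) Suppose $r$ forces the right side. Then $r{\restriction}i$ forces that $r(i)$ forces $p(i)\in G(i)$. By separativity $p\le r$. The converse is clear.

3) A $P_\beta/G_j$-name in $V[G_j]$ is the value of a $P_j$-name, which induces a $P_\beta$-name with the same final value. $\square_{1.3}$

## §2 Trees of Models

**2.1 Definition.** 1) A model $N$ *covers* $\xi<\lambda$ if it contains a function from an ordinal $<\kappa$ into $\lambda$ with $\xi$ in its range.

2) A *family* is a sequence of models $\bar N=\langle N_t:t\in T\rangle$, where $T$ carries a transitive relation $<$ and $t<s$ implies $N_t\subseteq N_s$. One example is the family of all models, with the relation $\subseteq$.

3) Given $\bar N$ and $\delta<\omega_1$, let
$$T_0=\{t:N_t\cap\omega_1=\delta\},$$
$$T_{\varepsilon+1}=\{t\in T_\varepsilon:\text{for each }\xi<\lambda\text{ there is }s>t\text{ in }T_\varepsilon\text{ such that }N_s\text{ covers }\xi\},$$
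and take intersections at limits. The *kernel* of $\bar N$ (for $\delta$) is $\bigcap_\varepsilon T_\varepsilon$. If $t\in T_\varepsilon\setminus T_{\varepsilon+1}$, let $\mathrm{rk}(t)=\varepsilon$ and let $\xi(t)$ be the least $\xi$ witnessing $t\notin T_{\varepsilon+1}$. For other $t$ let $\xi(t)=0$.

4) A *$\lambda$-tree* (for $\delta$) is a family $\langle N_\eta:\eta\in{}^{\omega>}\lambda\rangle$, indexed under proper end-extension, such that $N_\eta\cap\omega_1=\delta$ and $N_{\eta^\frown\langle\xi\rangle}$ covers $\xi$, for all $\eta$ and $\xi$.

5) A model is *suitable* if it is the root $N_{\langle\rangle}$ of a $\lambda$-tree.

**2.2 Fact.** 1) Suppose $t_0<t_1<\cdots$ are in $T_0$ and $N_{t_{n+1}}$ covers $\xi(t_n)$ for all $n$. Then $t_0$ is in the kernel. The sequence may lie in any generic extension.

2) If $t$ is in the kernel, there is an increasing map $f$ from ${}^{\omega>}\lambda$ into the kernel such that $f(\langle\rangle)=t$ and $\langle N_{f(\eta)}:\eta\in{}^{\omega>}\lambda\rangle$ is a $\lambda$-tree.

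3) A model is suitable iff it is in the kernel of the family of all models.

*Proof.* 1) If $\mathrm{rk}(t_n)=\varepsilon$, then $t_{n+1}\notin T_\varepsilon$, so $\mathrm{rk}(t_{n+1})$ is defined and smaller. Hence $\mathrm{rk}(t_0)$ is not defined.

2), 3) The sets $T_\varepsilon$ stabilize. So the kernel is the largest $S\subseteq T_0$ such that for all $t\in S$ and $\xi<\lambda$ there is $s>t$ in $S$ with $N_s$ covering $\xi$. Both parts follow. $\square_{2.2}$

**2.3 Claim.** For each $x\in H(\chi)$ and stationary $S\subseteq\omega_1$ there is a suitable $N$ with $x\in N$ and $N\cap\omega_1\in S$.

*Proof.* We may assume that $x$ codes $\kappa,\lambda,W$. Fix Skolem functions for $H(\chi)$. For $\delta<\omega_1$ and finite $y\subseteq H(\chi)$ with $x\in y$, let $N^\delta_y$ be the Skolem hull of $\delta\cup y$. For each $\delta$ these form a family under inclusion of the indices. Let $\xi^\delta$ be its function from 2.1(3), computed for $\delta$.

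Take a countable elementary submodel $K$ of a larger $H(\theta)$ containing all this, with $\delta=K\cap\omega_1\in S$. Put $y_0=\{x\}$ and $y_{n+1}=y_n\cup\{h_n\}$, where $h_n=\langle\xi^{\delta'}(y_n):\delta'<\omega_1\rangle$. Each $y_n$ is in $K$, so $N^\delta_{y_n}\subseteq K$ and $N^\delta_{y_n}\cap\omega_1=\delta$. Since $\omega_1<\kappa$, the model $N^\delta_{y_{n+1}}$ covers $\xi^\delta(y_n)$. By 2.2, $N^\delta_{y_0}$ is suitable. $\square_{2.3}$

A *base* of an ideal is a subfamily cofinal under inclusion.

**2.4 Claim.** Let $\bar N$ be a $\lambda$-tree. Let $I\in N_\eta$ be a $\kappa$-complete ideal with a base of size $\le\lambda$, and let $Z\in N_\eta$ be $I$-positive. Then $Z\cap\bigcup_{\xi<\lambda}N_{\eta^\frown\langle\xi\rangle}$ is $I$-positive.

*Proof.* Let $\langle A_\xi:\xi<\lambda\rangle\in N_\eta$ enumerate a base. If $h\in N_{\eta^\frown\langle\xi\rangle}$ witnesses that $\xi$ is covered, this model contains a point of $Z\setminus\bigcup_{\zeta\in\mathrm{Rang}(h)}A_\zeta$. So our set is included in no $A_\xi$. $\square_{2.4}$

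## §3 Ideals and UP

**3.1 Definition.** A pair $(x,\chi)$ *witnesses* that $P$ satisfies $\mathrm{UP}^\ell(\lambda)$ if the following holds. Whenever $\bar N$ is a $\lambda$-tree for some $\delta\in W$, with $x,P\in N_{\langle\rangle}$ and $p\in P\cap N_{\langle\rangle}$, there is a generic $G\ni p$ such that in $V[G]$:

(a) if $\ell=0$, then $N_{\langle\rangle}[G]\cap\omega_1=\delta$;

(b) if $\ell=1$, then some $b\in{}^\omega\lambda$ satisfies $N_{b\restriction n}[G]\cap\omega_1=\delta$ for all $n$;

(c) if $\ell=2$, then $N_{\langle\rangle}[G]\cap\omega_1=\delta$ and $N_{\langle\rangle}[G]$ is suitable.

$P$ *satisfies* $\mathrm{UP}^\ell(\lambda)$ if for some $x$, the pair $(x,\chi)$ is a witness for all large enough regular $\chi$.

We recall the original notion, from [Sh:f, Ch. XV] and [Sh:311, §4].

**3.2 Definition.** Let $\mathbb I$ be a set of ideals. An *$\mathbb I$-suitable tree* for $\delta$ consists of:

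(a) a tree $T$ of finite sequences with no maximal nodes;

(b) a family $\langle N_\rho:\rho\in T\rangle$ with $\mathbb I,\rho\in N_\rho$ and $N_\rho\cap\omega_1=\delta$;

(c) ideals $I_\rho\in\mathbb I\cap N_\rho$ attached to some of the nodes.

Such a node *splits* if $\{t:\rho^\frown\langle t\rangle\in T\}$ is an $I_\rho$-positive subset of $\mathrm{Dom}(I_\rho)$. We demand that for $I\in\mathbb I\cap N_\rho$, every branch through $\rho$ has a splitting node $\nu\trianglerighteq\rho$ with $I\le_{\mathrm{RK}}I_\nu$.

$\mathrm{UP}^0(\mathbb I,W)$ and $\mathrm{UP}^1(\mathbb I,W)$ are defined as in 3.1, using these trees and their branches.

About the Rudin–Keisler order we use only reflexivity. Allowing the parameter $x$ does not change the notion ([Sh:311, §4]). Neither does expanding $H(\chi)$ by a well-ordering, since a well-ordering of a smaller $H(\chi')$ can be put into $x$.

**3.3 Claim.** Let $\ell\in\{0,1\}$.

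1) If the ideals in $\mathbb I$ are $\kappa$-complete with bases of size $\le\lambda$, then $\mathrm{UP}^\ell(\mathbb I,W)$ implies $\mathrm{UP}^\ell(\lambda)$.

2) In $V$ there is a $\kappa$-complete ideal $I_{\kappa,\lambda}$ such that $\mathrm{UP}^\ell(\lambda)$ implies $\mathrm{UP}^\ell(\{I_{\kappa,\lambda}\},W)$.

*Proof.* 1) Let $\bar N$ be a $\lambda$-tree with $\mathbb I\in N_{\langle\rangle}$. We build $T$ and a map $f:T\to{}^{\omega>}\lambda$ preserving length and order, with $\rho\in N_{f(\rho)}$.

At the node $\rho$, bookkeeping supplies $I_\rho\in\mathbb I\cap N_{f(\rho)}$, so that along each branch every member of $\mathbb I$ appearing in a model is used later. The successors of $\rho$ are the sequences $\rho^\frown\langle t\rangle$ such that $t\in\mathrm{Dom}(I_\rho)\cap N_{f(\rho)^\frown\langle\xi\rangle}$ for some $\xi$. Put $f(\rho^\frown\langle t\rangle)=f(\rho)^\frown\langle\xi\rangle$ for the least such $\xi$. By 2.4, $\rho$ splits. (If $\mathbb I=\emptyset$, just follow one branch.)

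So $\langle N_{f(\rho)}:\rho\in T\rangle$ is $\mathbb I$-suitable, it has the same root, and $f$ sends branches to branches.

2) Let $X$ be the set of functions from ordinals $<\kappa$ into $\lambda$. Put $Y\subseteq X$ in $I_{\kappa,\lambda}$ iff some $u\in[\lambda]^{<\kappa}$ is included in the range of no $h\in Y$. This ideal is $\kappa$-complete because $\kappa$ is regular.

In an $\{I_{\kappa,\lambda}\}$-suitable tree, every node has a splitting node above it, and each $\xi<\lambda$ is covered at some successor of that node. So the whole tree is its own kernel. By 2.2(2) it contains a $\lambda$-tree with the same root, whose branches determine branches of $T$. $\square_{3.3}$

**3.4 Lemma.** Suppose $(x,\chi)$ witnesses that $P$ satisfies $\mathrm{UP}^1(\lambda)$, and $\lambda$ is adequate for $P$. Let $\bar N$ be a family whose models contain $x$ and $P$. Let $t$ be in its kernel for $\delta\in W$, and let $p\in P\cap N_t$.

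Then there is a generic $G\ni p$ such that, in $V[G]$, $t$ is in the kernel of $\bar N[G]=\langle N_s[G]:s\in T\rangle$ for $\delta$.

*Proof.* Take a list $\langle\tau_\zeta:\zeta<\lambda\rangle\in N_t$. Note that

$(*)$ if a model $N$ contains $P$ and the list, and covers $\zeta$, then $N[G]$ covers $\tau_\zeta[G]$.

Indeed, if $h\in N$ has $\zeta$ in its range, use $i\mapsto\tau_{h(i)}[G]$.

For $s\in T$, choose $\zeta(s)$ such that $\tau_{\zeta(s)}$ is forced to be the ordinal $\xi(s)$ computed in $V[G]$ for $\bar N[G]$. Define a map $f$ from ${}^{\omega>}\lambda$ into the kernel of $\bar N$, starting with $f(\langle\rangle)=t$. Given $f(\eta)$ and $\xi$, go up twice inside the kernel: first to cover $\zeta(f(\eta))$, then to cover $\xi$. Call the result $f(\eta^\frown\langle\xi\rangle)$.

The models $N_{f(\eta)}$ form a $\lambda$-tree. So there are a generic $G\ni p$ and a branch $b\in V[G]$ such that, with $t_n=f(b{\restriction}n)$, we have $N_{t_n}[G]\cap\omega_1=\delta$ for all $n$. By $(*)$, $N_{t_{n+1}}[G]$ covers $\tau_{\zeta(t_n)}[G]=\xi(t_n)$. Now apply 2.2(1) in $V[G]$. $\square_{3.4}$

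**3.5 Conclusion.** If $\lambda$ is adequate for $P$, then $\mathrm{UP}^1(\lambda)$ implies $\mathrm{UP}^2(\lambda)$. For any $\lambda$, each of them implies $\mathrm{UP}^0(\lambda)$, which implies that $P$ preserves $\omega_1$ and every stationary subset of $W$.

*Proof.* The first implication follows from 3.4 and 2.2(2), and the second assertion begins with a trivial implication. For the last one, let $S\subseteq W$ be stationary and let $\dot f$ name a function from an ordinal $\le\omega_1$ into $\omega_1$. By 2.3, take a suitable $N$ containing $x,P,p,\dot f$ with $\delta=N\cap\omega_1\in S$. Some $q\ge p$ forces $N[G]\cap\omega_1=\delta$, and so forces that $\delta$ is closed under $\dot f$. $\square_{3.5}$

**3.6 Discussion.** Rank arguments on tagged trees go back to [RuSh], and depth functions for trees of models appear in [Sh:311, §§4–5]. In [Sh:311] an object of $V[G]$ is handled in $V$ through the set of its possible values. That set must be small relative to the completeness of the ideals, which is why chain conditions are needed. In 3.4 we cover the *name*, which is a single object however many values it may take.

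## §4 An Iteration Theorem for $\mathrm{UP}^1$ and $\mathrm{UP}^2$

**4.1 Theorem.** Let $\bar Q$ be an RCS iteration of length $\alpha$. Suppose that for each $i<\alpha$, $P_i$ forces that $\dot Q_i$ satisfies $\mathrm{UP}^1(\mathbb I_i,W)$ for some set $\mathbb I_i\in V[G_i]$ of $\kappa$-complete ideals.

Then $P_\alpha$ satisfies $\mathrm{UP}^1(\{I\},W)$ for some $\kappa$-complete ideal $I\in V$. In particular $P_\alpha$ preserves $\omega_1$ and every stationary subset of $W$.

*Proof.* Choose $\lambda=\lambda^{|P_\alpha|}\ge\alpha,\kappa$ which is forced to bound the sizes of the ideals in all the $\mathbb I_i$. By 3.3(1), each $\dot Q_i$ is forced to satisfy $\mathrm{UP}^1(\lambda)$. Now use 4.2 below, 3.3(2) and 3.5. $\square_{4.1}$

**4.2 Lemma.** Let $\ell\in\{1,2\}$, let $\bar Q$ be an RCS iteration of length $\alpha$, and let $\lambda\ge\alpha$ be adequate for $P_\alpha$. Suppose each $\dot Q_i$ is forced to satisfy $\mathrm{UP}^\ell(\lambda)$.

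Then for all $\gamma\le\beta\le\alpha$, $P_\beta/G_\gamma$ satisfies $\mathrm{UP}^\ell(\lambda)$ in $V[G_\gamma]$.

*Proof.* Choose names $\dot x_i$ for parameters as in 3.1. Let $x$ code $\bar Q$, the sequence $\langle\dot x_i:i<\alpha\rangle$, a labelling $\langle\dot e^p_i\rangle$ of each condition $p$, and a list for each $P_\beta$. Let $\chi$ be so large that $x\in H(\chi)$ and each $(\dot x_i,\chi)$ is forced to be a witness for $\dot Q_i$. We prove by induction on $\beta$, for all $\gamma\le\beta$:

$\boxtimes_{\gamma,\beta}$: in $V[G_\gamma]$, the pair $(\langle x,\gamma,\beta,G_\gamma\rangle,\chi)$ witnesses that $P_\beta/G_\gamma$ satisfies $\mathrm{UP}^\ell(\lambda)$.

The case $\gamma=\beta$ is trivial, so let $\gamma<\beta$. By $\boxtimes_{0,j}$ and 3.5, $P_j$ preserves $\omega_1$ for $j<\beta$. In $V[G_\gamma]$, fix a $\lambda$-tree $\bar N$ for $\delta\in W$ whose root $M_0$ contains $x,\gamma,\beta,G_\gamma$, and fix $p_0\in M_0\cap P_\beta/G_\gamma$.

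**Case 1:** $\beta=j+1$.

If $\ell=2$, then $\boxtimes_{\gamma,j}$ gives $G_j\ni p_0{\restriction}j$ such that $M_0[G_j]$ is suitable, with the same $\delta$. Apply the hypothesis on $Q_j$ to this model and to $p_0(j)[G_j]$.

If $\ell=1$, then $\boxtimes_{\gamma,j}$ and 3.4 give $G_j\ni p_0{\restriction}j$ such that $\langle\rangle$ is in the kernel of $\bar N[G_j]$. In $V[G_j]$, extract a $\lambda$-tree by 2.2(2). Apply the hypothesis on $Q_j$ to this tree and to $p_0(j)[G_j]$. The resulting branch determines a branch of $\bar N$ as required.

**Case 2:** $\beta$ is a limit ordinal.

Let $\langle\tau_\zeta:\zeta<\lambda\rangle$ be the list for $P_\beta$ coded in $x$. Fix $P_\gamma$-names for $\bar N$ and $p_0$, and a condition $r\in G_\gamma$ forcing that they are as above.

We describe a process which runs along any generic sequence containing $r$. Its stage $n$ takes place in $V[G_{\gamma_n}]$, where $\gamma=\gamma_0<\gamma_1<\cdots<\beta$. At the start of stage $n$ we have:

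(a) a suitable model $M_n$ of $V[G_{\gamma_n}]$ containing $x,\beta,\gamma_n,G_{\gamma_n}$, with $M_n\cap\omega_1=\delta$;

(b) a condition $p_n\in M_n\cap P_\beta/G_{\gamma_n}$;

(c) if $\ell=1$, a node $\eta_n$ and a family $\bar N^n=\langle N^n_\eta:\eta_n\trianglelefteq\eta\in{}^{\omega>}\lambda\rangle$ in $V[G_{\gamma_n}]$, such that $N_\eta\subseteq N^n_\eta$, $\ N^n_{\eta_n}=M_n$, and $\eta_n$ is in the kernel of $\bar N^n$.

Initially $\eta_0=\langle\rangle$ and $\bar N^0=\bar N$. Stage $n$ consists of three choices.

(i) We choose a suitable $M_n'\supseteq M_n$ with $M'_n\cap\omega_1=\delta$.

- If $\ell=1$, let $M'_n=N^n_{\eta_{n+1}}$, where $\eta_{n+1}$ is a proper extension of $\eta_n$ in the kernel of $\bar N^n$.
- If $\ell=2$, use 1.3(3) to find $\zeta_n$ such that $P_\beta/G_{\gamma_n}$ forces $\tau_{\zeta_n}=\xi(M_n[G_\beta])$. Here $\xi(\cdot)$ is computed in $V[G_\beta]$, for $\delta$ and the family of all models. Let $M_n'$ cover $\zeta_n$.

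(ii) Bookkeeping supplies $\varepsilon_n\in M_n\cap\lambda$, in such a way that if the process never stops then $\{\varepsilon_n:n<\omega\}=\bigcup_nM_n\cap\lambda$. Choose $p_{n+1}\in M_n'\cap P_\beta/G_{\gamma_n}$ above $p_n$, forcing a value $v_n$ to $\tau_{\varepsilon_n}$. Then $v_n\in M'_n$. Choose $\gamma_{n+1}\in M_n'\cap\beta$ above $\gamma_n$, and also above $v_n$ if $v_n<\beta$.

(iii) Choose $q_{n+1}\in P_{\gamma_{n+1}}/G_{\gamma_n}$ above $p_{n+1}{\restriction}\gamma_{n+1}$, forcing that (a)–(c) hold for $n+1$ with
$$M_{n+1}=M'_n[G_{\gamma_{n+1}}],\qquad N^{n+1}_\eta=N^n_\eta[G_{\gamma_{n+1}}]\ \ (\text{if }\ell=1).$$
It exists by $\boxtimes_{\gamma_n,\gamma_{n+1}}$, together with 3.4 when $\ell=1$.

The process continues if $q_{n+1}\in G_{\gamma_{n+1}}$, and stops otherwise. Every choice is made by taking the first name that works, in a well-ordering fixed in $V$. Hence $G_i$ determines all stages $n$ with $\gamma_n\le i$.

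Define $q$ as follows. Put $q{\restriction}\gamma=r$. For $\gamma\le i<\beta$, let $q(i)$ name $q_{n+1}(i)[G_i]$ if the process reaches a stage $n$ with $\gamma_n\le i<\gamma_{n+1}$, and name $\emptyset$ otherwise.

To label $q$, use codes of pairs. Below $\gamma$ use $(0,\dot e^r_i)$. In the interval $[\gamma_n,\gamma_{n+1})$ use $(n+1,\dot e_i^{q_{n+1}})$. Use $\infty$ when the second entry is $\infty$ or there is no such interval. So $q\in P_\beta/G_\gamma$.

Now let $G_\beta\supseteq G_\gamma$ be generic with $q\in G_\beta$.

*Step A: the process never stops.* We have $q_{n+1}{\restriction}\gamma_n\in G_{\gamma_n}$, and $q_{n+1}$ has the same values as $q$ on $[\gamma_n,\gamma_{n+1})$. So $q_{n+1}\in G_{\gamma_{n+1}}$ by 1.3(2).

*Step B: every $p_n$ is in $G_\beta$.* Let $\gamma^*=\sup_n\gamma_n$. For $m\ge n$ we have $p_n{\restriction}\gamma_{m+1}\le q_{m+1}$. So $p_n(i)[G_i]\in G(i)$ for all $i<\gamma^*$. By 1.3(2) it suffices to show that $p_n(i)[G_i]=\emptyset$ for all $n$ and all $i\in[\gamma^*,\beta)$.

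Suppose not, and take the least $i$ for which this fails for some $n$. By 1.3(2), $p_m{\restriction}i\in G_i$ for every $m$. The label $k=\dot e^{p_n}_i[G_i]$ is finite. Let $\sigma$ name the unique place where $p_n$ has label $k$, or $0$ if there is none. By elementarity, $\sigma$ is forced to equal $\tau_\varepsilon$ for some $\varepsilon\in M_n$. Say $\varepsilon=\varepsilon_m$. Over $V[G_i]$, the condition $p_{m+1}\in P_\beta/G_i$ forces both $\sigma=v_m$ and $\sigma=i$. Hence $i=v_m<\gamma_{m+1}<\gamma^*$, a contradiction.

*Step C: $M_n[G_\beta]\cap\omega_1=\delta$ for all $n$.* By 1.3(3) and elementarity, each ordinal in $M_n[G_\beta]\cap\lambda$ is $\tau_\varepsilon[G_\beta]$ for some $\varepsilon\in M_n$. By Step B it is some $v_m$, and $v_m\in M'_m$. If it is below $\omega_1$, it is therefore below $\delta$.

*Step D: conclusion.* We have $p_0\in G_\beta$ by Step B.

If $\ell=1$, then $N_{\eta_n}[G_\beta]\subseteq M_n[G_\beta]$, so the branch $\bigcup_n\eta_n$ is as required.

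If $\ell=2$, the models $M_n[G_\beta]$ increase. As in $(*)$ of 3.4, $M_{n+1}[G_\beta]$ covers $\tau_{\zeta_n}[G_\beta]=\xi(M_n[G_\beta])$. By Step C and 2.2(1),(3), $M_0[G_\beta]$ is suitable. $\square_{4.2}$

The pattern of Case 2 is the familiar one for semiproper iterations ([Sh:f, Ch. X], [Mi]). The new ingredient is the use of 3.4 in (iii), and of names in (i). The usual chain condition at inaccessibles also holds.

**4.3 Conclusion.** In the situation of 4.2, if $\theta\le\alpha$ is strongly inaccessible and $|P_i|<\theta$ for all $i<\theta$, then $P_\theta$ satisfies the $\theta$-c.c.

*Proof.* First let $\beta<\theta$ have cofinality $\omega_1$, and let $p_0\in P_\beta$. Run Case 2 with $\gamma=0$, using 2.3 to find the tree. Let $\langle\beta_\varepsilon:\varepsilon<\omega_1\rangle\in M_0$ be increasing and cofinal in $\beta$. In every run all the $\gamma_n$ are below $\beta_\delta$, so $q\in P_{\beta_\delta}$. Also $q\ge p_0$, by Step B and the proof of 1.3(2). Thus $\bigcup_{i<\beta}P_i$ is dense in $P_\beta$.

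Let $D=\bigcup_{i<\theta}P_i$, and suppose $p_\beta\in D$ is given for each $\beta<\theta$ of cofinality $\omega_1$. Extend $p_\beta{\restriction}\beta$ to some $r_\beta\in\bigcup_{i<\beta}P_i$. By Fodor's lemma there are $\beta<\beta'$ with $r_\beta=r_{\beta'}$ and $p_\beta\in P_{\beta'}$. Then $p_\beta$ and $p_{\beta'}$ are compatible. So $D$ satisfies the $\theta$-c.c.

Finally, let $p\in P_\theta$ and $k<\omega$. Conditions in $D$ placing the label $k$ of $p$ at different coordinates are incompatible. So the finite labels of $p$ are bounded below $\theta$, and $P_\theta=D$. $\square_{4.3}$

## §5 Non-preservation of $\mathrm{UP}^0$

In this section $\kappa=\aleph_2$.

**5.1 Claim.** $P$ satisfies $\mathrm{UP}^0(\lambda)$ for some $\lambda$ iff it preserves $\omega_1$ and all stationary subsets of $W$. By 3.3, this is also equivalent to satisfying $\mathrm{UP}^0(\mathbb I,W)$ for some set $\mathbb I$ of $\aleph_2$-complete ideals.

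*Proof.* One direction is 3.5. For the other, fix a set $\mathcal N$ of representatives of the $P$-names of countable ordinals. Let $\langle Y_\xi:\xi<\lambda\rangle$ enumerate the countable subsets of $\mathcal N$, and let $x$ code these objects.

Let $N\ni x,P,p$ be suitable, with $\delta=N\cap\omega_1\in W$. Say $N\cap\mathcal N=Y_\xi$. Take a model $M\supseteq N$ with $M\cap\omega_1=\delta$ which covers $\xi$ through a function $h$. The set $\bigcup_{\zeta\in\mathrm{Rang}(h)}Y_\zeta$ has an enumeration $\langle\sigma_i:i<\omega_1\rangle\in M$, and so $N\cap\mathcal N\subseteq\{\sigma_i:i<\delta\}$.

Let $\dot C\in M$ name the club of ordinals closed under $i\mapsto\sigma_i$. The set $\{\delta'\in W:p\Vdash\delta'\notin\dot C\}$ belongs to $M$ and is nonstationary, so it omits $\delta$. Any $q\ge p$ forcing $\delta\in\dot C$ forces $N[G]\cap\omega_1=\delta$. $\square_{5.1}$

This is close to the known equivalence between "all stationary set preserving forcings are semiproper" and "all Namba forcings are semiproper"; see [Ts].

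Shelah gave an $\omega$-iteration of stationary set preserving forcings which collapses $\omega_1$ ([Sh:f]; see [Li, §1]). We show that in $L$ this can happen whatever forcing is interleaved. The method, a descending sequence of functions obtained from condensation, follows Schindler's work on Bounded Martin's Maximum [Sch].

**5.2 Definition.** A function $g:\omega_1\to\omega_1$ is *tall* if there is a set $z$ with the following property. In every set-generic extension with the same $\omega_1$, whenever $\chi>\omega_1$ is regular and $M\prec H(\chi)$ is countable with $z\in M$, we have $\mathrm{otp}(M\cap\chi)\le g(M\cap\omega_1)$.

Tallness persists to such extensions. In $L$, let $g_0(\delta)$ be the least $\beta$ such that $\delta$ is countable in $L_\beta$. By condensation, $g_0$ is tall.

**5.3 Lemma.** Let $V'$ be a set-generic extension of $L$ with the same $\omega_1$, and let $g\in V'$ be tall. Then some stationary set preserving forcing of $V'$ adds a tall function which is below $g$ on a club.

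*Proof.* Write $V'=L[G]$ with $G\subseteq L_\nu$ and $\nu\ge\omega_1$. First add a surjection $c:\omega_1\to L_\nu$ with countable conditions. The resulting model is $L[A]$, where $A\subseteq\omega_1$ codes $\{(i,j):c(i)\in c(j)\}$ and $\{i:c(i)\in G\}$. Work in $L[A]$, and let $\mu$ be its $\omega_2$.

For countable $X\subseteq\mu$ with $X\cap\omega_1=\delta\in\omega_1$, let $\beta(X)$ be the least $\beta$ such that $L_\beta[A\cap\delta]$ contains a surjection from $\delta$ onto $\mathrm{otp}(X)$. Let $\mathcal S$ be the set of those $X$ for which $\beta(X)$ exists and is below $g(\delta)$.

We check that $\mathcal S$ is projective stationary. Let $S\subseteq\omega_1$ be stationary and $F:[\mu]^{<\omega}\to\mu$. Take a countable $K\prec H(\chi)=L_\chi[A]$ containing $F$, $A$ and a witness to the tallness of $g$, with $\delta=K\cap\omega_1\in S$. In $K$ choose an ordinal $\alpha\in[\omega_1,\mu)$ closed under $F$, and a bijection $e:\omega_1\to\alpha$. Then $X=K\cap\alpha$ is closed under $F$, and $X\cap\omega_1=\delta$.

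The transitive collapse of $K$ is $L_\gamma[A\cap\delta]$ for a limit ordinal $\gamma\le g(\delta)$. The collapse of $e$ maps $\delta$ onto $\mathrm{otp}(X)$. So $\beta(X)<g(\delta)$, and $X\in\mathcal S$.

By [FJ], since $\mathcal S$ is projective stationary, forcing with countable continuous increasing chains from $\mathcal S$ preserves stationary subsets of $\omega_1$. It adds a continuous chain $\langle X_i:i<\omega_1\rangle$ in $\mathcal S$ with union $\mu$. On the club $\{\delta:X_\delta\cap\omega_1=\delta\}$ put $g'(\delta)=\beta(X_\delta)<g(\delta)$, and elsewhere put $g'(\delta)=0$.

To see that $g'$ is tall, let $z$ code $A$, $\mu$ and the chain. In any further extension with the same $\omega_1$, let $M\prec H(\chi)$ be countable with $z\in M$, and let $\delta=M\cap\omega_1$. Then $M\cap\mu=X_\delta$. The model $M\cap L_\chi[A]$ collapses to $L_\gamma[A\cap\delta]$, where $\gamma=\mathrm{otp}(M\cap\chi)$. Since $L_\chi[A]$ has no surjection from $\omega_1$ onto $\mu$, the collapse has none from $\delta$ onto $\mathrm{otp}(X_\delta)$. Hence $\gamma<\beta(X_\delta)=g'(\delta)$. $\square_{5.3}$

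**5.4 Theorem.** Assume $V=L$. There is a strategy for choosing stationary set preserving forcings $Q_n$ in an iteration $Q_0*\dot R_0*\dot Q_1*\dot R_1*\cdots$, against arbitrary $\omega_1$-preserving set forcings $R_n$, such that every limit of the iteration collapses $\omega_1$.

*Proof.* Start with $g_0$. Using 5.3, let $Q_n$ add a tall $g_{n+1}$ which is below $g_n$ on a club $C_n$. The function $g_{n+1}$ remains tall after $R_n$. Any extension containing a sequence of generics for the finite stages contains $\langle g_n,C_n:n<\omega\rangle$. If $\omega_1$ were uncountable there, some $\delta$ would lie in all the $C_n$, and $\langle g_n(\delta):n<\omega\rangle$ would be decreasing. $\square_{5.4}$

**5.5 Remark.** The annotated content of [Sh:311] suggests, with a question mark, that $\mathrm{UP}^0$ becomes iterable when followed by a Levy collapse. By 5.1 and 5.4 this fails in $L$. Lietz [Li] proved that, given a proper class of supercompact cardinals, one can choose the $R_n$ so that $\omega_1$ is preserved. So his conclusion is not a theorem of ZFC.

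## §6 Examples

For an ideal $I$ on $X$, the forcing $\mathrm{Nm}(I)$ consists of the trees $p\subseteq{}^{\omega>}X$ in which every node extends to a *splitting* node $s$, one with $\{t:s^\frown\langle t\rangle\in p\}\notin I$. It is ordered by reverse inclusion. Namba forcing is the case of the bounded ideal on $\omega_2$. The following is essentially in [Sh:311, §8]; we include the proof in our terms.

**6.1 Claim.** Semiproper forcings satisfy $\mathrm{UP}^1(\lambda)$. So does $\mathrm{Nm}(I)$, if $I$ is $\kappa$-complete with a base of size $\le\lambda$.

*Proof.* For a semiproper forcing, take a semigeneric condition for the union of the models along any branch.

For $\mathrm{Nm}(I)$, let $\bar N$ be a $\lambda$-tree with $I,p\in N_{\langle\rangle}$. We build a tree of indices $\rho$. Each carries a node $\eta_\rho$, a condition $p_\rho\in N_{\eta_\rho}$, and a splitting node $s_\rho$ comparable with all nodes of $p_\rho$. Start with $\eta_{\langle\rangle}=\langle\rangle$ and $p_{\langle\rangle}\ge p$.

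By 2.4, an $I$-positive set of $t$ satisfy $s_\rho{}^\frown\langle t\rangle\in p_\rho$ and lie in some $N_{\eta_\rho{}^\frown\langle\xi\rangle}$. For each such $t$ put $\eta_{\rho^\frown\langle t\rangle}=\eta_\rho{}^\frown\langle\xi\rangle$. In that model choose $p_{\rho^\frown\langle t\rangle}\ge p_\rho$ with stem extending $s_\rho{}^\frown\langle t\rangle$, deciding the next name of a countable ordinal. Use bookkeeping so that along each branch all such names in the models are decided.

The initial segments of the $s_\rho$ form a condition $q\ge p$. It forces that the generic contains the $p_\rho$ along some branch. The decided values lie in the models, so they are below $\delta$. $\square_{6.1}$

**6.2 Conclusion (ZFC).** Suppose each iterand of an RCS iteration is semiproper, or is $\mathrm{Nm}(I)$ for an $\aleph_2$-complete ideal $I$ of the current model. Then the limit preserves $\omega_1$ and all its stationary subsets.

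*Proof.* Apply 6.1, 4.2 and 3.5 with $\kappa=\aleph_2$, $W=\omega_1$ and a large $\lambda=\lambda^{|P_\alpha|}$. $\square_{6.2}$

The next claim shows that $\mathrm{UP}^2(\lambda)$ is the weakest condition which implies $\mathrm{UP}^0(\lambda)$ and is preserved under composition with forcings satisfying $\mathrm{UP}^1(\lambda)$.

**6.3 Claim.** Let $\kappa=\aleph_2$ and $\lambda=\lambda^{|P|+\aleph_1}$. Then $P$ satisfies $\mathrm{UP}^2(\lambda)$ iff $P*\dot R$ satisfies $\mathrm{UP}^0(\lambda)$ for every name $\dot R$ of a forcing satisfying $\mathrm{UP}^1(\lambda)$.

*Proof.* The forward direction is immediate from the definitions.

Assume the right side. Taking $\dot R$ trivial shows that $P$ preserves $\omega_1$. In $V[G]$, let $I$ be the ideal on ${}^{\omega_1}\lambda$ generated by the sets $\{h:u\not\subseteq\mathrm{Rang}(h)\}$ for $u\in[\lambda]^{\le\aleph_1}$. It is $\aleph_2$-complete with a base of size $\lambda$, so $R=\mathrm{Nm}(I)$ satisfies $\mathrm{UP}^1(\lambda)$.

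Let $N$ be suitable and contain the relevant parameters, with $\delta=N\cap\omega_1\in W$, and let $p\in N\cap P$. There is a generic $G*H$ with $p\in G$ and $N[G][H]\cap\omega_1=\delta$. Let $\langle h_n:n<\omega\rangle$ be the generic branch. By density, the ranges of the $h_n$ exhaust $\lambda$.

Let $M_n=\{f(h_0,\dots,h_{n-1}):f\in N[G]\}$, so $M_0=N[G]$. These are increasing models of $V[G]$, all included in $N[G][H]$, and each $\xi<\lambda$ is covered by one of them. Applying 2.2(1) to a subsequence shows that $N[G]$ is suitable in $V[G]$. $\square_{6.3}$

**6.4 Discussion.** 1) Fuchs and Switzer [FS], building on Jensen's work, iterate $\infty$-subproper forcings without collapses. This covers Namba forcing under CH, but it does not give 6.2. If $2^{\aleph_0}\ge\aleph_2$, the embeddings in the definition of subproperness agree on reals, and hence on $\omega_2$ once an injection of $\omega_2$ into the reals is fixed. So Namba forcing is then not $\infty$-subproper.

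2) We have not treated the supports of [Sh:311] involving nontrivial pure and very pure extensions, nor its results on adding no reals. We also do not know whether one iterable class contains both the forcings satisfying $\mathrm{UP}^1$ and the subproper forcings.
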